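\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\up}{\underline{p}}
\newcommand{\uq}{\underline{q}}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{assumption}[thm]{Working Hypothesis}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduction of the wavefront upper bound conjecture]{A short proof of the reduction of the wavefront upper bound conjecture to anti-discrete representations}
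\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E50; Secondary 11F70, 17B08}
\keywords{Wavefront Sets, Nilpotent Orbits, Barbasch-Vogan Duality, Local Arthur Packets}

\begin{abstract}
Hazeltine, Liu, Lo and Shahidi reduced the upper bound conjecture for wavefront sets of $p$-adic classical groups to anti-discrete representations, and deduced its equivalence with the corresponding conjectures for local Arthur packets and ABV-packets. We give a short proof of these theorems. We rewrite the conjecture as a family of linear inequalities between Jordan types. Under parabolic induction, one side of each inequality is subadditive and the other is additive. The compatibility of Barbasch-Vogan duality with induction, on which the earlier proofs depend, is not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with $p$ arbitrary, and let $G$ be the group of $F$-points of a connected reductive group. Write $\Pi(G)$ for its smooth dual. Near the identity, the character of $\pi\in\Pi(G)$ is a linear combination $\sum_{\OO}c_{\OO}(\pi)\widehat{\mu}_{\OO}$ of Fourier transforms of nilpotent orbital integrals (\cite{HC78}). Let $\fn(\pi)$ be the set of rational orbits with $c_\OO(\pi)\neq0$. The maximal geometric orbits that meet a member of $\fn(\pi)$ form the wavefront set $\overline{\fn}^m(\pi)$.

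Let $\widehat{\pi}$ be the Aubert-Zelevinsky dual of $\pi$, let $\phi_\pi$ be the $L$-parameter of $\pi$, and let $\OO_\phi$ be the nilpotent orbit defined by $\phi|_{\SL_2(\BC)}$. The following bound, in which $d_{BV}$ is the Barbasch-Vogan duality, was proposed independently by Hazeltine, Liu, Lo and Shahidi and by Ciubotaru and Kim.

\begin{conj}[{\cite{HLLS24,CK25}}]\label{conj UB}
If $\pi\in\Pi(G)$ and $\OO\in\overline{\fn}^m(\pi)$, then $\OO\leq d_{BV}(\OO_{\phi_{\widehat{\pi}}})$.
\end{conj}

We consider the symplectic, special orthogonal or unitary groups $G_0,G_1,\ldots$ of a fixed Witt tower (see \S\ref{sec groups}). Every pure inner form of a quasi-split classical group occurs in such a tower. As in \cite[\S7]{HLLS24}, orbits are compared through their partitions; this matters only for even orthogonal groups, where parameters are taken up to outer conjugation. Call $\pi$ anti-tempered, or anti-discrete, when $\widehat{\pi}$ is tempered, or a discrete series. Our aim is a simple proof of the following theorem.

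\begin{thm}[{\cite[Theorem 1.2]{HLLS24}}]\label{thm main}
Fix $n\geq0$. If Conjecture \ref{conj UB} is true for one of the following classes of representations of the groups $G_m$, $m\leq n$, then it is true for all four.
\begin{enumerate}
\item The irreducible admissible representations.
\item The representations of Arthur type.
\item The anti-tempered representations.
\item The anti-discrete representations.
\end{enumerate}
\end{thm}

The earlier proofs rest on the identity
\begin{equation}\label{eq BV}
d_{BV}(\widehat{G}\cdot\OO^\vee)=\Ind_M^G\,d_{BV}(\OO^\vee)
\end{equation}
for a nilpotent orbit $\OO^\vee$ of the dual of a Levi subgroup $M$. Ciubotaru and Kim (\cite[Proposition 2.2]{CK25}) quote it from \cite[Proposition A2(c)]{BV85} to pass from (3) to (1). In \cite[\S12]{HLLS24} it is proved separately in types $B$, $C$ and $D$, by computing the collapses of partitions on its two sides. Gao, Liu, Lo and Shahidi (\cite{GLLS25}) prove an analogue of \eqref{eq BV} in order to extend the reduction to covering groups. The reduction is also an input in the work of Atobe and Ciubotaru (\cite{AC26}), who obtain Conjecture \ref{conj UB} for split classical groups when $p$ is large, under a hypothesis on twisted transfer.

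We use neither \eqref{eq BV} nor the formula for the partition of an induced orbit. For a nilpotent operator $Y$, let $s_k(Y)$ be the total size of its $k$ largest Jordan blocks. Let $N$ be the monodromy operator of $\phi_{\widehat{\pi}}$ in the standard representation. We observe (Lemma \ref{lem criterion}) that Conjecture \ref{conj UB} for $\pi$ says exactly that
\begin{equation}\label{eq intro}
s_k(Y)\leq\dim\ker N^k+e\qquad\text{for all }k\geq1\text{ and }Y\in\OO\in\fn(\pi),
\end{equation}
where $e=1$ for odd orthogonal groups and $e=0$ otherwise. The left side is subadditive along an invariant flag, $\dim\ker N^k$ is additive in direct sums, and $e$ is constant in a Witt tower. So \eqref{eq intro} passes from anti-discrete representations to all representations in one step, for all four types at once.

The two companion theorems follow. They concern the upper bound in the Jiang conjecture (\cite{Jia14}) and its analogue for ABV-packets (\cite{HLLS24}); the notation is recalled in \S\ref{sec packets}.

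\begin{conj}\label{conj Jiang}
If $\pi$ lies in a local Arthur packet $\Pi_\psi$ and $\OO\in\overline{\fn}^m(\pi)$, then $\OO\leq d_{BV}(\OO_\psi)$.
\end{conj}

\begin{thm}[{\cite[Theorem 1.5]{HLLS24}}]\label{thm Jiang}
Suppose that the groups $G_m$, $m\leq n$, have local Arthur packets satisfying Working Hypothesis \ref{hyp closure}. Then Conjecture \ref{conj Jiang} for any one of the classes \textup{(2), (3), (4)} is equivalent to Conjecture \ref{conj UB} for the class \textup{(1)}.
\end{thm}

\begin{conj}\label{conj ABV}
If $\pi$ lies in an ABV-packet $\Pi^{\ABV}_\phi$ and $\OO\in\overline{\fn}^m(\pi)$, then $\OO\leq d_{BV}(\OO_{\widehat{\phi}})$.
\end{conj}

\begin{thm}[{\cite[Theorem 1.8]{HLLS24}}]\label{thm ABV}
Suppose that the groups $G_m$, $m\leq n$, satisfy Working Hypothesis \ref{hyp ABV}. Then Conjecture \ref{conj ABV} for any one of the classes \textup{(1), (3), (4)} is equivalent to Conjecture \ref{conj UB} for the class \textup{(1)}.
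\end{thm}

\begin{remark}
The plan of applying the Aubert-Zelevinsky involution to a representation induced from discrete series comes from M{\oe}glin and Waldspurger (\cite[\S II.2]{MW87}) and from \cite{HLLS24,CK25}. We use the same representation-theoretic inputs as these papers, and we deduce Theorems \ref{thm Jiang} and \ref{thm ABV} from Theorem \ref{thm main} as in \cite{HLLS24}. The linear algebra is classical. Lemma \ref{lem linear}(a) is familiar from the Gale-Ryser theorem, and Lemma \ref{lem linear}(b) is the usual bound for the Jordan type of an extension (compare \cite[\S7.2]{CM93}). What we add is the observation that, once the conjecture is written as \eqref{eq intro}, nothing else is needed. This is special to classical groups: the extension to arbitrary reductive groups indicated in \cite[Remark 1.9]{HLLS24} still uses \eqref{eq BV}.
\end{remark}

The paper is arranged as follows. The groups are introduced in \S\ref{sec groups}. In \S\ref{sec WF} we recall what is needed about wavefront sets and prove two lemmas on partitions. Parameters and packets are recalled in \S\ref{sec LLC} and \S\ref{sec packets}, and the three theorems are proved in \S\ref{sec proofs}. There are two standard formulas for $d_{BV}$ in types $B$ and $C$. They are known to agree, but in \S\ref{sec formulas} we check Lemma \ref{lem criterion} directly for the second one as well, so that the proof does not depend on that fact.

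\section{Groups}\label{sec groups}

Let $E$ be $F$ or a quadratic extension of $F$. Fix an anisotropic $\epsilon$-Hermitian space $V_0$ over $E$, possibly zero, and let $V_m$ be the sum of $V_0$ and $m$ hyperbolic planes. Let $G_m$ be the group of $F$-points of the identity component of the isometry group of $V_m$. The tower has type $X=A$, $B$, $C$ or $D$ according as its groups are unitary, odd orthogonal, symplectic or even orthogonal. Put
\[ e=1\ \text{ if }X=B,\qquad e=0\ \text{ otherwise}.\]

A parabolic subgroup $P=MU$ of $G_n$ is the stabilizer of a flag
\begin{equation}\label{eq flag}
0=L_0\subset L_1\subset\cdots\subset L_f\subseteq L_f^\perp\subset\cdots\subset L_1^\perp\subset L_0^\perp=V_n .
\end{equation}
Here $L_f^\perp/L_f\cong V_m$ for some $m\leq n$, and
\[M\cong\GL_{n_1}(E)\times\cdots\times\GL_{n_f}(E)\times G_m,\qquad n_i=\dim_E L_i/L_{i-1}.\]
We allow $f=0$. Parabolic induction is normalized.

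For a supercuspidal representation $\rho$ of $\GL_d(E)$, not necessarily unitary, and $a\geq1$, let $\St(\rho,a)$ be the essentially discrete series representation of $\GL_{ad}(E)$ with parameter $\rho\otimes S_a$. Here $S_a$ is the irreducible representation of $\SL_2(\BC)$ of dimension $a$. Let $\Speh(\rho,a)$ be the Aubert-Zelevinsky dual of $\St(\rho,a)$.

Aubert's involution on the Grothendieck group commutes with parabolic induction and permutes the irreducible representations up to sign (\cite[Th\'eor\`eme 1.7, Corollaire 3.9]{Aub95}). Hence, for irreducible $\pi$ and $\tau$,
\begin{equation}\label{eq Aubert}
\pi\text{ is a subquotient of }\Ind_P^{G}\tau\iff\widehat{\pi}\text{ is a subquotient of }\Ind_P^{G}\widehat{\tau}.
\end{equation}

\section{Wavefront sets and partitions}\label{sec WF}

We extend $c_\OO(\cdot)$ additively to representations of finite length, and define $\fn(\cdot)$ for them as before. Rational orbits are ordered by closure in the $p$-adic topology. We need three standard results of M{\oe}glin and Waldspurger. Varma (\cite[Theorem 1]{Var14}) removed the assumption $p\neq2$ from the theorem behind (a) and (c); part (b) comes from the formula for induced characters and holds for all $p$.

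\begin{prop}[{\cite[\S\S I.16--I.17, II.1.3, II.2]{MW87}}]\label{prop MW}\
\begin{enumerate}
\item[(a)] If $\pi$ is irreducible and $\OO$ is maximal in $\fn(\pi)$, then $c_\OO(\pi)>0$.
\item[(b)] Let $P=MU$ and $\tau\in\Pi(M)$. Each maximal orbit in $\fn(\Ind_P^G\tau)$ meets $\OO_M+\mathrm{Lie}(U)$ for some $\OO_M\in\fn(\tau)$.
\item[(c)] If $\rho$ is a supercuspidal representation of $\GL_d(E)$, then the wavefront set of $\Speh(\rho,a)$ is the orbit with $a$ Jordan blocks of size $d$.
\end{enumerate}
\end{prop}

For a partition $\up=[p_1\geq p_2\geq\cdots]$, padded with zeros, write $|\up|$ for its size and $\up^*$ for its transpose. For $k\geq0$, put
\[ s_k(\up)=p_1+\cdots+p_k,\qquad s_k^*(\up)=s_k(\up^*)=\sum_i\min(p_i,k).\]
For partitions of the same size, $\uq\leq\up$ means that $s_k(\uq)\leq s_k(\up)$ for all $k$. If $Y$ is a nilpotent operator of Jordan type $\up$, we set $s_k(Y)=s_k(\up)$. Note that $\dim\ker Y^k=s_k^*(\up)$.

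\begin{lemma}\label{lem linear}
Let $Y$ be a nilpotent operator on a finite-dimensional vector space $V$, and let $k\geq0$.
\begin{enumerate}
\item[(a)] We have $s_k(Y)=\min_{l\geq0}\,(kl+\rk Y^l)$.
\item[(b)] If $Y$ preserves a subspace $W$, and induces $Y_1$ on $W$ and $Y_2$ on $V/W$, then $s_k(Y)\leq s_k(Y_1)+s_k(Y_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\uq$ be the Jordan type of $Y$. Then
\[ q_1+\cdots+q_k\leq kl+\sum_i\max(q_i-l,0)=kl+\rk Y^l,\]
with equality for $l=q_{k+1}$. This proves (a).

Given $l_1,l_2\geq0$, we have $Y^{l_2}V\subseteq W+W'$ for a subspace $W'$ of dimension $\rk Y_2^{l_2}$. Applying $Y^{l_1}$ gives $\rk Y^{l_1+l_2}\leq\rk Y_1^{l_1}+\rk Y_2^{l_2}$. Now add $k(l_1+l_2)$ to both sides and use (a).
\end{proof}

The partition of a nilpotent element of $\mathrm{Lie}(G_n)$ is its Jordan type as an $E$-linear operator on $V_n$. It has type $X$ in the following sense (\cite[\S5.1]{CM93}). In types $B$ and $D$ each positive even part has even multiplicity, in type $C$ each odd part has even multiplicity, and in type $A$ there is no condition. The $X$-collapse $\up_X$ is the largest partition of type $X$ that is $\leq\up$.

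Let $\up^+$ be obtained by adding $1$ to the first part of $\up$, and $\up^-$ by subtracting $1$ from its last positive part. If $\up$ is the partition of a nilpotent orbit of the dual group of $G_n$, its Barbasch-Vogan dual is
\begin{equation}\label{eq dBV}
d_{BV}(\up)=(\up^\natural)_X,\qquad\text{where}\quad
\up^\natural=\begin{cases}(\up^*)^+&\text{if }X=B,\\(\up^*)^-&\text{if }X=C,\\ \up^*&\text{if }X=A,D.\end{cases}
\end{equation}
See \cite[Theorem 5.2]{McG94}, or \cite[\S3.1]{GLLS25} for covers of degree one. In types $B$ and $C$, the formula in \cite{HLLS24} takes the transpose last. It defines the same map (\cite[Lemma 3.3]{Ach03}), and is treated in \S\ref{sec formulas}.

\begin{lemma}\label{lem criterion}
Let $\up$ be as above, and let $\uq$ be a partition of $\dim_EV_n$ of type $X$. Then $\uq\leq d_{BV}(\up)$ if and only if
\begin{equation}\label{eq criterion}
s_k(\uq)\leq s_k^*(\up)+e\qquad\text{for all }k\geq1.
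\end{equation}
\end{lemma}

\begin{proof}
Since $\uq$ has type $X$, the definition of the collapse shows that $\uq\leq(\up^\natural)_X$ if and only if $\uq\leq\up^\natural$. For $X\neq C$ and $k\geq1$ we have $s_k(\up^\natural)=s_k^*(\up)+e$. For $X=C$ we have $s_k(\up^\natural)=\min(s_k^*(\up),|\uq|)$, and $s_k(\uq)\leq|\uq|$ always holds.
\end{proof}

For an irreducible representation $\pi$ of $G_m$ or of $\GL_m(E)$, define
\[ w_k(\pi)=\max\{s_k(Y)\ |\ Y\in\OO\in\fn(\pi)\}.\]
Every orbit in $\fn(\pi)$ lies below a member of the wavefront set. Thus, for $\pi\in\Pi(G_m)$, Lemma \ref{lem criterion} says that the wavefront set of $\pi$ is bounded by $d_{BV}(\up)$ if and only if
\begin{equation}\label{eq bound}
w_k(\pi)\leq s_k^*(\up)+e\qquad\text{for all }k\geq1.
\end{equation}
In the same notation, Proposition \ref{prop MW}(c) gives
\begin{equation}\label{eq Speh}
w_k(\Speh(\rho,a))=d\min(k,a).
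\end{equation}

\section{$L$-parameters and the local Langlands correspondence}\label{sec LLC}

Through the standard representation of the dual group, an $L$-parameter $\phi$ of $G_n$ gives a representation $\phi_{\GL}$ of $W_E\times\SL_2(\BC)$. Let $N_\phi$ be the image of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ under its differential, and let $\up(\phi)$ be the Jordan type of $N_\phi$. This is the partition of $\OO_\phi$. Put
\[\kappa_k(\phi)=\dim\ker N_\phi^k=s_k^*(\up(\phi)).\]
A summand $\rho\otimes S_a$ of $\phi_{\GL}$ with $\dim\rho=d$ contributes $d\min(k,a)$ to $\kappa_k(\phi)$. By \eqref{eq bound}, Conjecture \ref{conj UB} for $\pi$ is the statement
\begin{equation}\label{eq UB}
w_k(\pi)-\kappa_k(\phi_{\widehat{\pi}})\leq e\qquad\text{for all }k\geq1.
\end{equation}
For even orthogonal groups, neither $w_k$ nor $\kappa_k$ changes under outer conjugation.

We use the local Langlands correspondence of \cite{Art13,Mok15,KMSW14,MR18,Ish24}. It is extended from discrete series to tempered representations by unitary parabolic induction, and from there to all representations by the Langlands classification. The next statement combines these two steps. It is the only property of the correspondence needed to pass from (4) to (1) in Theorem \ref{thm main}.

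\begin{prop}\label{prop LLC}
Every $\pi'\in\Pi(G_n)$ is a subquotient of a representation
\[\Ind_P^{G_n}\big(\St(\rho_1,a_1)\otimes\cdots\otimes\St(\rho_f,a_f)\otimes\sigma\big),\]
where $\rho_i$ is a supercuspidal representation of $\GL_{d_i}(E)$, $\sigma$ is a discrete series representation of $G_m$ with $m\leq n$, and
\[(\phi_{\pi'})_{\GL}=(\phi_\sigma)_{\GL}\oplus\bigoplus_{i=1}^f(\rho_i\oplus{}^c\rho_i^\vee)\otimes S_{a_i}.\]
Here ${}^c\rho_i^\vee$ is the conjugate dual of $\rho_i$ with respect to $E/F$.
\end{prop}

Parameters with a given infinitesimal parameter correspond to the orbits in a Vogan variety (\cite[\S4]{CFMMX22}). This is a subspace of the dual Lie algebra, and the orbit $C_\phi$ consists of conjugates of $N_\phi$. One writes $\phi_1\geq_C\phi_2$ when $C_{\phi_2}\subseteq\overline{C_{\phi_1}}$. Since ranks cannot increase in a limit,
\begin{equation}\label{eq closure}
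\phi_1\geq_C\phi_2\ \Longrightarrow\ \kappa_k(\phi_1)\leq\kappa_k(\phi_2)\quad\text{for all }k.
\end{equation}

\section{Local Arthur packets and ABV-packets}\label{sec packets}

The properties and hypotheses in this section are those of \cite[\S6]{HLLS24}.

\subsection{Local Arthur packets}
Let $\psi$ be a local Arthur parameter, defined on $W_F\times\SL_2(\BC)\times\SL_2(\BC)$. Let $\OO_\psi$ be the orbit defined by the second $\SL_2(\BC)$, and let $\widehat{\psi}$ be the parameter with the two copies exchanged. The $L$-parameter $\phi_\psi$ associated with $\psi$ agrees with $\psi$ on the first copy, so $\OO_\psi=\OO_{\phi_{\widehat{\psi}}}$.

A representation is of Arthur type if it lies in some packet $\Pi_\psi$. Statements about such representations presuppose a theory of packets as in \cite[Conjecture 6.1]{Art89}, which for quasi-split groups is given by \cite{Art13,Mok15}. We use two of its properties.
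\begin{enumerate}
\item[(A1)] A tempered $\pi$ lies in $\Pi_\psi$ for a parameter $\psi$ with $\phi_\psi=\phi_\pi$.
\item[(A2)] We have $\pi\in\Pi_\psi$ if and only if $\widehat{\pi}\in\Pi_{\widehat{\psi}}$.
\end{enumerate}
Applying them to $\widehat{\pi}$ shows that
\begin{equation}\label{eq antitempered}
\text{an anti-tempered $\pi$ lies in a packet $\Pi_\psi$ with $\phi_{\widehat{\psi}}=\phi_{\widehat{\pi}}$.}
\end{equation}

\begin{assumption}\label{hyp closure}
Every $\pi\in\Pi_\psi$ satisfies $\phi_\pi\geq_C\phi_\psi$.
\end{assumption}

For symplectic and split odd orthogonal groups this is \cite[Theorem 1.3]{HLLZ25}.

\subsection{ABV-packets}
The packets $\Pi_\phi^{\ABV}$ of \cite{CFMMX22} have the following two properties.
\begin{enumerate}
\item[(B1)] Every $\pi$ lies in $\Pi^{\ABV}_{\phi_\pi}$.
\item[(B2)] Every $\pi\in\Pi^{\ABV}_\phi$ satisfies $\phi_\pi\geq_C\phi$.
\end{enumerate}
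Let $\phi\mapsto\widehat{\phi}$ be the Pyasetskii involution (\cite[\S6.4]{CFMMX22}).

\begin{assumption}\label{hyp ABV}
The Aubert-Zelevinsky involution maps $\Pi^{\ABV}_\phi$ into $\Pi^{\ABV}_{\widehat{\phi}}$.
\end{assumption}

\section{Proofs of the main results}\label{sec proofs}

\subsection{Reduction to the anti-discrete case}
We first show that $w_k$ is subadditive under parabolic induction.

\begin{prop}\label{prop induction}
Let $\tau=\tau_1\otimes\cdots\otimes\tau_f\otimes\pi_0$ be an irreducible representation of $M=\GL_{n_1}(E)\times\cdots\times\GL_{n_f}(E)\times G_m$. If $\pi$ is an irreducible subquotient of $\Ind_P^{G_n}\tau$, then for every $k\geq1$,
\[ w_k(\pi)\leq w_k(\pi_0)+2\sum_{i=1}^fw_k(\tau_i).\]
\end{prop}

\begin{proof}
Take $Z\in\OO\in\fn(\pi)$. Let $\Sigma$ be the union of the sets $\fn(\pi')$ over the irreducible subquotients $\pi'$ of $\Ind_P^{G_n}\tau$, and choose a maximal $\OO'\in\Sigma$ whose closure contains $\OO$. By Proposition \ref{prop MW}(a), the nonzero coefficients $c_{\OO'}(\pi')$ are positive and cannot cancel. So $\OO'$ belongs to $\fn(\Ind_P^{G_n}\tau)$, and is maximal there.

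By Proposition \ref{prop MW}(b), there is an element $Y\in\OO'\cap\mathrm{Lie}(P)$ whose Levi component $(Y_1,\ldots,Y_f,Y_0)$ lies in an orbit of $\fn(\tau)$. The character of $\tau$ is the product of those of its factors, so $s_k(Y_0)\leq w_k(\pi_0)$ and $s_k(Y_i)\leq w_k(\tau_i)$ for $i\geq1$.

Since $Z$ is a limit of conjugates of $Y$, we have $\rk Z^l\leq\rk Y^l$ for all $l$. Hence $s_k(Z)\leq s_k(Y)$ by Lemma \ref{lem linear}(a). The operator $Y$ preserves the flag \eqref{eq flag}. It induces $Y_0$ on $L_f^\perp/L_f$, $Y_i$ on $L_i/L_{i-1}$, and minus the adjoint of $Y_i$ on $L_{i-1}^\perp/L_i^\perp$. The last two have the same Jordan type, so Lemma \ref{lem linear}(b) gives
\[ s_k(Z)\leq s_k(Y)\leq s_k(Y_0)+2\sum_{i=1}^fs_k(Y_i)\leq w_k(\pi_0)+2\sum_{i=1}^fw_k(\tau_i).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The four classes are nested, with (3) contained in (2) by \eqref{eq antitempered}. So it suffices to assume the conjecture for the class (4) and to prove it for $\pi\in\Pi(G_r)$, $r\leq n$.

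Apply Proposition \ref{prop LLC} to $\pi'=\widehat{\pi}$, and put $\pi_0=\widehat{\sigma}$. This is an anti-discrete representation of $G_m$ with $m\leq r$. By \eqref{eq Aubert}, $\pi$ is a subquotient of
\[\Ind_P^{G_r}\big(\Speh(\rho_1,a_1)\otimes\cdots\otimes\Speh(\rho_f,a_f)\otimes\pi_0\big).\]
Proposition \ref{prop induction} with \eqref{eq Speh}, and the decomposition of $(\phi_{\widehat{\pi}})_{\GL}$, give respectively
\begin{align*}
w_k(\pi)&\leq w_k(\pi_0)+2\sum_{i=1}^fd_i\min(k,a_i),\\
\kappa_k(\phi_{\widehat{\pi}})&=\kappa_k(\phi_{\widehat{\pi}_0})+2\sum_{i=1}^fd_i\min(k,a_i).
\end{align*}
Subtracting, and using \eqref{eq UB} for $\pi_0$, we obtain
\[ w_k(\pi)-\kappa_k(\phi_{\widehat{\pi}})\leq w_k(\pi_0)-\kappa_k(\phi_{\widehat{\pi}_0})\leq e\]
for all $k\geq1$. This is \eqref{eq UB} for $\pi$.
\end{proof}

\subsection{The conjectures for packets}

\begin{proof}[Proof of Theorem \ref{thm Jiang}]
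Assume Conjecture \ref{conj UB} for the class (1), and let $\pi\in\Pi_\psi$. By (A2) and Working Hypothesis \ref{hyp closure}, $\phi_{\widehat{\pi}}\geq_C\phi_{\widehat{\psi}}$. Then \eqref{eq UB} and \eqref{eq closure} give $w_k(\pi)\leq\kappa_k(\phi_{\widehat{\psi}})+e$ for all $k\geq1$. By \eqref{eq bound}, this is the bound $d_{BV}(\OO_\psi)$. So Conjecture \ref{conj Jiang} holds for the class (2), and hence for (3) and (4).

Conversely, Conjecture \ref{conj Jiang} for any of these classes includes the class (4). By \eqref{eq antitempered}, it then gives Conjecture \ref{conj UB} for the class (4), and Theorem \ref{thm main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ABV}]
By Theorem \ref{thm main}, it is enough to show that Conjectures \ref{conj UB} and \ref{conj ABV} are equivalent for each $\pi$. If $\pi\in\Pi^{\ABV}_\phi$, then $\phi_{\widehat{\pi}}\geq_C\widehat{\phi}$ by Working Hypothesis \ref{hyp ABV} and (B2). So \eqref{eq UB} implies the bound $d_{BV}(\OO_{\widehat{\phi}})$, by \eqref{eq closure} and \eqref{eq bound}.

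Conversely, (B1) for $\widehat{\pi}$ and Working Hypothesis \ref{hyp ABV} put $\pi$ in the packet $\Pi^{\ABV}_\phi$ with $\widehat{\phi}=\phi_{\widehat{\pi}}$. For this $\phi$ the two bounds coincide.
\end{proof}

\section{Lemma \ref{lem criterion} for the second formula}\label{sec formulas}

Let $X\in\{B,C\}$, let $\uq$ have type $X$, and let $\up$ have the other type, with $|\uq|=|\up|+2e-1$. Put
\[\mu=(\up^+)_B\ \text{ if }X=B,\qquad\mu=(\up^-)_C\ \text{ if }X=C,\qquad\nu=\uq^*.\]
In \cite{Ach03,HLLS24}, $d_{BV}(\up)$ is written as $\mu^*$. Transposition reverses the order, so Lemma \ref{lem criterion} for this formula asserts that \eqref{eq criterion} is equivalent to $\mu\leq\nu$.

\begin{proof}
Applied to the Jordan type $\lambda^*$, Lemma \ref{lem linear}(a) reads $s_k^*(\lambda)=\min_{l\geq0}(kl+|\lambda|-s_l(\lambda))$. Taking $\lambda=\up$, we see that \eqref{eq criterion} says $s_k(\uq)+s_l(\up)\leq kl+|\up|+e$ for all $k,l\geq0$. Taking $\lambda=\uq$, we see that this is the same as
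\begin{equation}\label{eq transposed}
s_l(\up)+e-1\leq s_l(\nu)\qquad\text{for all }l\geq0.
\end{equation}
Next we claim that
\begin{equation}\label{eq sandwich}
s_l(\up)+e-1\leq s_l(\mu)\leq s_l(\up)+e\qquad\text{for all }l\geq0.
\end{equation}
The upper bound is clear. For the lower bound we use the usual collapsing procedure (\cite[\S6.3]{CM93}). List in order the even parts of $\up^+$, zeros included, if $X=B$, or the odd parts of $\up$ if $X=C$. Group them in consecutive pairs, and replace each pair $x>y$ by $x-1,y+1$. If $X=C$, also lower the last odd part, which is unpaired, by $1$. The result is a partition of type $X$, and no partial sum has risen or has fallen by more than $1$. It is dominated by $\up^+$ or $\up^-$ respectively, hence by $\mu$. This proves \eqref{eq sandwich}. In particular, $\mu\leq\nu$ implies \eqref{eq transposed}.

For the converse we use a parity rule. If $\lambda$ has type $B$ or $C$, put $\delta=1$ or $0$ respectively. Then
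\begin{equation}\label{eq parity}
s_j(\lambda)\equiv\delta j\pmod 2\qquad\text{unless}\qquad\lambda_j=\lambda_{j+1}\not\equiv\delta\pmod2.
\end{equation}
Indeed, outside the exceptional case, the parts $\not\equiv\delta$ among the first $j$ occur with their full multiplicities, which are even.

Assume \eqref{eq transposed}, and suppose that $s_l(\nu)<s_l(\mu)$ for some $l\geq1$. The inequalities $s_j(\mu)\leq s_j(\up)+e\leq s_j(\nu)+1$ hold for all $j\geq0$, and are equalities for $j=l$. Comparing $j=l$ with $j=l\pm1$ gives
\begin{equation}\label{eq chain}
\mu_l\geq p_l\geq\nu_l\geq\nu_{l+1}\geq p_{l+1}\geq\mu_{l+1}.
\end{equation}
Let $k=\nu_l$, the number of parts of $\uq$ that are at least $l$. Either $k=0$ or $q_k>q_{k+1}$, so \eqref{eq parity} and $|\uq|\equiv e$ yield
\[ s_l(\nu)=kl+|\uq|-s_k(\uq)\equiv kl+e+ek\pmod2.\]
Of the partitions $\mu$ and $\up$, let $\beta$ be the one of type $B$ and $\gamma$ the one of type $C$. Then $s_l(\beta)=s_l(\nu)+1$ and $s_l(\gamma)=s_l(\nu)+1-e$.

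If $k$ is even, then $s_l(\gamma)$ is odd, so $\gamma_l=\gamma_{l+1}$ is odd by \eqref{eq parity}. If $k$ is odd, then $s_l(\beta)\equiv l+1$, so $\beta_l=\beta_{l+1}$ is even. In either case \eqref{eq chain} forces this common value to be $k$, which has the opposite parity. Hence $\mu\leq\nu$.
\end{proof}

\end{document}
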